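\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{2-reflective modular forms: A theta function approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that a $2$-reflective lattice of signature $(2,n)$ with $n\geq 15$ and $n\neq 19$ is even unimodular of signature $(2,18)$ or $(2,26)$. The proof also identifies the lattice when $n=19$. It uses neither Borcherds products nor Bruinier's converse theorem. In their place, we divide the modular form by a product of classical theta functions near a cusp and take a logarithm.
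\end{abstract}

\maketitle

\section{Introduction}

Consider an even lattice $M$ of signature $(2,n)$ with $n\geq 3$. One calls $M$ $2$-reflective if some non-constant holomorphic modular form for $M$ has all its zeros on hyperplanes orthogonal to $(-2)$-vectors. Such forms arose in the work of Borcherds \cite{Bo1} and Gritsenko--Nikulin \cite{GN}, as denominators of Lorentzian Kac--Moody algebras and as discriminants on moduli spaces of K3 surfaces.

Ma \cite{Ma} proved that the even unimodular lattice $II_{2,26}$ is the only $2$-reflective lattice with $n\geq 26$. Applying differential operators to Jacobi forms, Wang \cite[Theorem 1.1]{W1} showed that for $n\geq 15$ and $n\neq 19$ only $II_{2,18}$ and $II_{2,26}$ occur. He later used root systems to treat all $n\geq 14$, including $n=19$ \cite{W2}. The simplest proof we know of is his third one \cite[Theorem 4.1]{W3}, which also covers $n=13$. It is a short argument with lattices that takes two results as input: Ma's theorem, and the restrictions on root systems in \cite[Theorem 6.2]{W2}. Both inputs, like the proof in \cite{W1}, rest on Bruinier's converse theorem \cite{Br1,Br2}, by which the given form is a Borcherds product.

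We show that this machinery is not needed. We keep to the range of \cite{W1} and prove the following statement, which contains the main theorem of that paper. Here $U$ is the even unimodular lattice of signature $(1,1)$.

\begin{theorem}[Theorem \ref{th:main}]
A $2$-reflective lattice of signature $(2,n)$ with $n\geq 15$ is isomorphic to one of
\begin{equation}\label{eq:list}
II_{2,18},\qquad II_{2,18}\oplus\langle -2\rangle,\qquad II_{2,26}.
\end{equation}
\end{theorem}

The proof is based on one quadratic identity for the roots of $L$, valid whenever $2U\oplus L(-1)$ is $2$-reflective (Theorem \ref{th:identity}). On a suitable convex set near a cusp, the modular form has the same zeros as an explicit product of one-variable theta functions. The quotient therefore has a logarithm, and the identity results from applying two translations to this logarithm in both orders. No Weil representation, theta lift, Jacobi form of lattice index or weight formula is involved. All $n\geq 15$ are handled together, so Ma's bound is obtained along the way. The results we quote are classical: Koecher's principle, Eichler's criterion, Nikulin's theorem on discriminant forms, the ADE classification and the existence of the Leech lattice.

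Several of the ideas are due to others. For Borcherds products the identity is contained in \cite[Theorem 10.5]{Bo2} and \cite[Proposition 2.6]{G}. That conditions of this kind are local at a one-dimensional cusp was found by Bruinier--Freitag \cite{BF} and by Looijenga \cite[Section 3]{L}, who applied this to polarized K3 surfaces. Our proof of Theorem \ref{th:identity} is an elementary version of their local obstruction. Reading off Coxeter numbers from such an identity is Venkov's method \cite[Chapter 18]{CS}, which was brought to this problem in \cite{W2}. The reduction to overlattices and the splitting off of a $(-2)$-vector come from \cite{Ma}, and the use of a summand $E_8$ and of the lattice $D_{10}$ follows \cite{W3}. What we add is the direct proof of the identity, and the observation that this local condition can replace every use of Borcherds products in the proof of the theorem.

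Section \ref{Sec:2} collects the facts on lattices. In Section \ref{Sec:3} we prove the identity, then the main theorem, and finally recover Looijenga's result on K3 surfaces.

\section{Preliminaries: lattices}\label{Sec:2}

Let $M$ be an even lattice with bilinear form $(\cdot,\cdot)$. Its discriminant form is the group $A_M=M^\vee/M$ with the quadratic form $q(x)=(x,x)/2\in\QQ/\ZZ$. We write $\ell(M)$ for the least number of generators of $A_M$. If $(v,v)=\pm2$, then $(v,M)=\dv(v)\ZZ$ with $\dv(v)\in\{1,2\}$. When $\dv(v)=2$, the orthogonal projection of $M$ to $\QQ v$ lands in $\ZZ v$, so $\ZZ v$ is an orthogonal direct summand of $M$.

We use the following standard results.

\begin{itemize}
\item[(N)] (Nikulin \cite[Corollaries 1.10.2 and 1.13.3]{N}.) Let $M$ be even of signature $(s_+,s_-)$. If $t_\pm\geq0$, $t_+-t_-\equiv s_+-s_-\pmod 8$ and $t_++t_->\ell(M)$, then some even lattice of signature $(t_+,t_-)$ has the discriminant form of $M$. If $M$ is indefinite and $\rank(M)\geq \ell(M)+3$, then $M$ is determined up to isomorphism by its signature and discriminant form.

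\item[(E)] (Eichler; see \cite[Section 3, Proposition 3.3]{GHS}.) Let $M$ be even of signature $(2,n)$, and let $\Orth^+(M)$ be the group of isometries preserving the orientation of positive planes. For $u,a\in M$ with $(u,u)=(u,a)=0$, the transvection
\[
t(u,a)\colon w\longmapsto w-(a,w)u+(u,w)a-\tfrac12(a,a)(u,w)u
\]
belongs to $\Orth^+(M)$. If $M$ contains $2U$, then the $(-2)$-vectors $v$ with $\dv(v)=1$ form a single $\Orth^+(M)$-orbit.

\item[(R)] (See \cite[Chapter 1, Proposition 1.6]{E}.) Let $L$ be even and positive definite, with form $\ip{\cdot}{\cdot}$. Its set of roots $R(L)=\{r\in L:\ip rr=2\}$ is an orthogonal union of irreducible root systems of types $A_k$, $D_k$, $E_6$, $E_7$, $E_8$. Their Coxeter numbers are $h=k+1$, $2k-2$, $12$, $18$, $30$. For $x$ in the span of an irreducible component $R$, one has $\sum_{r\in R/\pm1}\ip rx^2=h\ip xx$.
\end{itemize}

The next two lemmas are well known.

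\begin{lemma}\label{lem:split}
Let $M$ be even of signature $(2,n)$ with $n\geq14$ and $\ell(M)\leq3$. Then $M\cong 2U\oplus L(-1)$, where $L=jE_8\oplus K$ is positive definite, $j\geq1$ and $\rank(K)\leq11$.
\end{lemma}

\begin{proof}
Choose $j\geq1$ with $4\leq n-2-8j\leq 11$. By (N) there is an even lattice $K(-1)$ of signature $(0,n-2-8j)$ with the discriminant form of $M$. The uniqueness part of (N) gives the isomorphism.
\end{proof}

\begin{lemma}\label{lem:max}
If an even lattice $M$ has no proper even overlattice, then $\ell(M)\leq3$.
\end{lemma}

\begin{proof}
The form $q$ has no zero $x\neq0$, since $M+\ZZ x$ would be an even overlattice. Let $p$ be a prime and $V$ the $\FF_p$-vector space of elements of $A_M$ killed by $p$. On $V$ the map $pq$ is additive with values in $\frac1p\ZZ/\ZZ$, so its kernel has codimension at most $1$. On this kernel $q$ is a quadratic form with values in $\frac1p\ZZ/\ZZ\cong\FF_p$. Every ternary quadratic form over $\FF_p$ has a nontrivial zero, so $\dim V\leq 3$.
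\end{proof}

\section{2-reflective modular forms}\label{Sec:3}

Let $M$ be even of signature $(2,n)$ with $n\geq 3$, and let $\cD(M)$ be one of the two components of
\[
\{[Z]\in\PP(M\otimes\CC):(Z,Z)=0,\ (Z,\overline Z)>0\}.
\]
Let $\Gamma<\Orth^+(M)$ have finite index and let $\chi$ be a character of $\Gamma$ of finite order. A modular form of weight $k$ for $(\Gamma,\chi)$ is a holomorphic function $F$ on the affine cone over $\cD(M)$ such that $F(\lambda Z)=\lambda^{-k}F(Z)$ and $F(\gamma Z)=\chi(\gamma)F(Z)$ for $\lambda\in\CC^\times$ and $\gamma\in\Gamma$. By Koecher's principle no condition at the cusps is needed, and a non-constant modular form has positive weight (see \cite[Section 3]{Bo1}). In particular it has a zero, as otherwise its inverse would be a modular form of negative weight.

\begin{definition}
A non-constant modular form is \emph{$2$-reflective} if each of its zeros lies on $v^\perp$ for some $v\in M$ with $(v,v)=-2$. The lattice $M$ is \emph{$2$-reflective} if such a form exists for some $(\Gamma,\chi)$.
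\end{definition}

We recall the usual symmetrization, as in \cite[Section 2]{Ma}.

\begin{lemma}\label{lem:norm}
Let $M$ be $2$-reflective and let $N\supseteq M$ be an even overlattice, possibly $M$ itself. Then $N$ has an $\Orth^+(N)$-invariant $2$-reflective modular form.
\end{lemma}

\begin{proof}
Let $F$ be $2$-reflective for $M$, with character $\chi$. Since $N$ has finitely many sublattices of any given index, $\Gamma_0=\ker\chi\cap\Orth^+(N)$ has finite index in $\Orth^+(N)$. The product of the functions $F(\gamma Z)$ over $\gamma\in\Gamma_0\backslash\Orth^+(N)$ is nonzero, invariant and of positive weight. Its zeros lie on the hyperplanes $(\gamma^{-1}v)^\perp$, where $v$ is a $(-2)$-vector of $M$, and each $\gamma^{-1}v$ is a $(-2)$-vector of $N$.
\end{proof}

\subsection{An identity for the roots}

In this subsection $M=2U\oplus L(-1)$, and $F$ is an $\Orth^+(M)$-invariant $2$-reflective modular form. We regard $L$ as a subgroup of $M$ and write $\ip xy=-(x,y)$ for its positive definite form. Let $R^+$ contain one root from each pair $\pm r\in R(L)$.

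For a $(-2)$-vector $v\in M$, let $m(v)\geq0$ be the order of $F$ along the irreducible divisor $v^\perp\cap\cD(M)$. The function $m$ is $\Orth^+(M)$-invariant. By (E) it takes a single value $\beta\geq 0$ on the vectors with $\dv(v)=1$. Note that $\beta$ does not depend on the chosen splitting of $M$.

\begin{theorem}\label{th:identity}
There is a constant $C$, depending on the splitting, such that
\begin{equation}\label{eq:identity}
\sum_{r\in R^+}\frac{3\beta+m(r)}{4}\,\ip rx^2=C\ip xx\qquad\text{for all }x\in L\otimes\RR.
\end{equation}
\end{theorem}

\begin{proof}
Let $e_1,f_1$ and $e_2,f_2$ be bases of the two copies of $U$, consisting of isotropic vectors with $(e_1,f_1)=(e_2,f_2)=1$. For $z\in L\otimes\CC$ and $\omega\in\CC$ put
\begin{align*}
Z(z,\omega)&=f_1+if_2+z+\omega e_2+\bigl(\tfrac12\ip zz-i\omega\bigr)e_1,\\
\nu(z,\omega)&=2\im\omega-\ip{\im z}{\im z}.
\end{align*}
Then $(Z,Z)=0$ and $(Z,\overline Z)=2\nu$. The set $\Omega=\{(z,\omega):\nu>2\}$ is convex. After changing the signs of $e_2$ and $f_2$ if necessary, $[Z]$ lies in the component $\cD(M)$ for all points of $\Omega$. Define $\Phi(z,\omega)=F(Z(z,\omega))$ on $\Omega$.

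\smallskip
\emph{Step 1: the zeros of $\Phi$.} Suppose that a $(-2)$-vector $v$ is orthogonal to $Z=X+iY$ at a point of $\Omega$. We have $(X,X)=(Y,Y)=\nu$, $(X,Y)=0$, $(Z,e_1)=1$ and $(Z,e_2)=i$. Hence $e_1-X/\nu$ and $e_2-Y/\nu$ have norm $-1/\nu$ and lie, like $v$, in the negative definite space $\{X,Y\}^\perp$. The Cauchy--Schwarz inequality shows that the integers $(v,e_1)^2$ and $(v,e_2)^2$ are at most $2/\nu<1$, so they vanish. Thus, up to the sign of $v$,
\[
v=r+ae_1+be_2,\qquad (Z,v)=a+bi-\ip rz,\qquad r\in R^+,\quad a,b\in\ZZ.
\]
If $a=(v,f_1)$ or $b=(v,f_2)$ is odd, then $\dv(v)=1$ and $m(v)=\beta$. If both are even, then $v$ is the image of $r$ under $t(e_1,\frac a2r)\,t(e_2,\frac b2r)$, so $m(v)=m(r)$.

\smallskip
\emph{Step 2: removing the zeros.} Write $\ee(u)=\exp(2\pi iu)$. Let $\vartheta(u)$ be Jacobi's odd theta function with $\tau=i$. It is entire, its zeros are simple and form the lattice $\ZZ[i]$, and for $a\in\ZZ$
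\begin{equation}\label{eq:theta}
\vartheta(u+a)=(-1)^a\vartheta(u),\qquad \vartheta(u+ai)=(-1)^a\,\ee(-au-a^2i/2)\,\vartheta(u).
\end{equation}
Set
\[
P(z)=\prod_{r\in R^+}\vartheta\bigl(\ip rz\bigr)^{\beta}\,\vartheta\bigl(\tfrac12\ip rz\bigr)^{m(r)-\beta}.
\]
As a function of $\ip rz$, the factor belonging to $r$ has order $m(r)$ on $2\ZZ[i]$, order $\beta$ on the rest of $\ZZ[i]$, and no other zeros or poles. Near any point, $F$ is a unit times $\prod(Z,v)^{m(v)}$, where the product runs over the finitely many pairs $\pm v$ of $(-2)$-vectors orthogonal to that point. By Step 1, $P$ has the same local factorization on $\Omega$. So $\Phi/P$ is holomorphic and nowhere zero on $\Omega$. As $\Omega$ is convex,
\[
\Phi/P=\ee(g)\qquad\text{for a holomorphic function $g$ on $\Omega$.}
\]

\smallskip
\emph{Step 3: a commutator.} Fix $x\in2L$. The transvections $t(e_1,e_2)$, $t(e_1,x)$ and $t(e_2,x)$ act on the vectors $Z(z,\omega)$ through the maps
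\begin{gather*}
W(z,\omega)=(z,\omega+1),\qquad S(z,\omega)=(z+x,\omega),\\
T(z,\omega)=\bigl(z+ix,\ \omega+\ip xz+\tfrac i2\ip xx\bigr).
\end{gather*}
These maps therefore preserve $\Omega$ and $\Phi$. Let $B$ be the symmetric bilinear form for which $B(x,x)$ is the left side of \eqref{eq:identity}. By \eqref{eq:theta}, $P(z+x)=\pm P(z)$, and $P(z+ix)$ is a constant multiple of $\ee(-B(x,z))P(z)$. Since $\Omega$ is connected, there are constants $C\in\ZZ$ and $c_1,c_2\in\CC$ with
\[
g\circ W=g+C,\qquad g\circ S=g+c_1,\qquad g\circ T=g+B(x,z)+c_2,
\]
and $C$ is independent of $x$. Now $T\circ S=W^{\ip xx}\circ S\circ T$. Composing $g$ with the two sides gives
\[
g+c_1+B(x,z+x)+c_2=g+B(x,z)+c_2+c_1+C\ip xx.
\]
Thus $B(x,x)=C\ip xx$ on $2L$, and hence on $L\otimes\RR$.
\end{proof}

\begin{corollary}\label{cor:roots}
In the situation above, the following hold.
\begin{enumerate}
\item If $L$ has a root $r$ with $3\beta+m(r)>0$, then $C>0$ and $R(L)$ spans $L\otimes\RR$.
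\item Let $R$ be an irreducible component of $R(L)$ with Coxeter number $h$. Then $C=h\beta$, or else $R$ generates an orthogonal direct summand $A_1$ of $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The terms on the left of \eqref{eq:identity} are non-negative, so taking $x=r$ gives $C>0$. Then \eqref{eq:identity} shows that no $x\neq0$ is orthogonal to all roots.

(2) If $\dv(r)=1$ for all $r\in R$, then $m=\beta$ on $R$. Taking $x\in R$ in \eqref{eq:identity} and using (R), we get $C=h\beta$. If some $r\in R$ has $\dv(r)=2$, then $\ZZ r$ is an orthogonal direct summand of $L$. All roots other than $\pm r$ lie in its complement, so $R=\{\pm r\}$.
\end{proof}

\subsection{Non-existence in large rank}

\begin{theorem}\label{th:main}
Let $M$ be a $2$-reflective lattice of signature $(2,n)$ with $n\geq15$. Then $M$ is isomorphic to $II_{2,18}$, $II_{2,18}\oplus\langle-2\rangle$ or $II_{2,26}$.
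\end{theorem}

\begin{proof}
\emph{Step 1: we may assume $\ell(M)\leq3$.} Suppose that $M$ is a counterexample. Its finitely many even overlattices are $2$-reflective by Lemma \ref{lem:norm}. Replace $M$ by a maximal one among those not in the list \eqref{eq:list}. If $M$ now has no proper even overlattice, then $\ell(M)\leq3$ by Lemma \ref{lem:max}. Otherwise it has one of prime index $p$, which belongs to the list. Then $|A_M|$ is $p^2$ or $2p^2$, and again $\ell(M)\leq3$.

By Lemmas \ref{lem:split} and \ref{lem:norm}, $M$ contains $2U$ and has an $\Orth^+(M)$-invariant $2$-reflective form $F$. Define $m$ and $\beta$ as above.

\smallskip
\emph{Step 2: $\beta>0$.} Since $F$ has a zero, $m(v)>0$ for some $(-2)$-vector $v$. If $\dv(v)=1$, we are done. Otherwise $M=\ZZ v\oplus M_0$, where $M_0$ has signature $(2,n-1)$ and $\ell(M_0)\leq3$. Lemma \ref{lem:split}, applied to $M_0$, gives a splitting $M=2U\oplus L(-1)$ in which $L$ contains $v$ and has a summand $E_8$. The two parts of Corollary \ref{cor:roots} give $0<C=30\beta$.

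\smallskip
\emph{Step 3: the shape of $M$.} Now take $L=jE_8\oplus K$ as in Lemma \ref{lem:split}, applied to $M$. By Corollary \ref{cor:roots}, the roots span $L\otimes\RR$ and $C=30\beta$. Moreover, every component of $R(K)$ generates a direct summand $A_1$ or has Coxeter number $30$. In the latter case it is $E_8$, because $\rank(K)\leq11$ excludes $A_{29}$ and $D_{16}$. As $E_8$ is unimodular, each component of $R(L)$ generates an orthogonal direct summand, and so
\[
L\cong sE_8\oplus aA_1.
\]
Here $a=\ell(M)\leq3$, and $8s+a=n-2\geq13$ forces $s\geq2$.

\smallskip
\emph{Step 4: two other splittings.} By (N), $M\cong2U\oplus L'(-1)$ for every even positive definite lattice $L'$ with the rank and discriminant form of $L$. Corollary \ref{cor:roots} applies to each such $L'$, with the same $\beta>0$.

The lattices $D_{10}$ and $2A_1$ have the same discriminant form. Indeed, both groups are $(\ZZ/2\ZZ)^2$, and the norms $\frac52,\frac52,1$ and $\frac12,\frac12,1$ of their nonzero classes agree modulo $2$. If $a\geq2$, we can therefore take
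\[
L'=(s-1)E_8\oplus D_{10}\oplus(a-2)A_1.
\]
Corollary \ref{cor:roots}(2) then gives $30\beta=18\beta$, which is false. So $a\leq1$.

If $s\geq3$, we can take
\[
L'=\Lambda\oplus(s-3)E_8\oplus aA_1,
\]
where $\Lambda$ is the Leech lattice, which is even unimodular of rank $24$ and has no roots \cite{CS}. The roots of $L'$ do not span $L'\otimes\RR$, so by Corollary \ref{cor:roots}(1) there are none. This means $s=3$ and $a=0$.

Hence $(s,a)$ is $(2,0)$, $(2,1)$ or $(3,0)$, and $M$ belongs to the list \eqref{eq:list}.
\end{proof}

\begin{remark}
The three lattices are known to be $2$-reflective; see \cite[Theorem 1.2]{W2}. Their modular forms are constructed as Borcherds products, but the proof above does not use their existence.
\end{remark}

\subsection{Application: polarized K3 surfaces}

The period lattice of polarized K3 surfaces of degree $2d$ is $T_d=II_{2,18}\oplus\langle-2d\rangle$, and its $(-2)$-vectors define the discriminant locus in the moduli space. We recover the following theorem of Looijenga \cite{L}, which was reproved in \cite{W1}.

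\begin{corollary}
For $d\geq2$ the lattice $T_d$ is not $2$-reflective.
\end{corollary}

\begin{proof}
It has signature $(2,19)$ and a discriminant group of order $2d>2$, so it is not in the list \eqref{eq:list}.
\end{proof}

\begin{thebibliography}{GHS}

\bibitem[Bo1]{Bo1} R. E. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\RR)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

\bibitem[Bo2]{Bo2} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Br1]{Br1} J. H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. \textbf{1780}, Springer, 2002.

\bibitem[Br2]{Br2} J. H. Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra \textbf{397} (2014), 315--342.

\bibitem[BF]{BF} J. H. Bruinier and E. Freitag, \emph{Local Borcherds products}, Ann. Inst. Fourier \textbf{51} (2001), 1--26.

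\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[Eb]{E} W. Ebeling, \emph{Lattices and codes}, 2nd ed., Vieweg, 2002.

\bibitem[Gr]{G} V. Gritsenko, \emph{Reflective modular forms and their applications}, Russian Math. Surveys \textbf{73} (2018), 797--864.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.

\bibitem[GN]{GN} V. Gritsenko and V. V. Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras. II}, Internat. J. Math. \textbf{9} (1998), 201--275.

\bibitem[Lo]{L} E. Looijenga, \emph{Compactifications defined by arrangements. II. Locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588.

\bibitem[Ma]{Ma} S. Ma, \emph{Finiteness of $2$-reflective lattices of signature $(2,n)$}, arXiv:1409.2969.

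\bibitem[Ni]{N} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[W1]{W1} H. Wang, \emph{Reflective modular forms: A Jacobi forms approach}, arXiv:1801.09590.

\bibitem[W2]{W2} H. Wang, \emph{The classification of $2$-reflective modular forms}, arXiv:1906.10459.

\bibitem[W3]{W3} H. Wang, \emph{$2$-reflective lattices of signature $(n,2)$ with $n\geq8$}, arXiv:2301.11536.

\end{thebibliography}

\end{document}
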